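\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}

\title{Face Numbers of Zonotopes and Hyperplane Arrangements:\\ The Failure of Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arrangement of real hyperplanes cuts space into cells, which are dual to the faces of a zonotope. In 1991, Fukuda, Saito, Tamura and Tokuyama proved that for hyperplanes in general position, the numbers of cells of each dimension form a log-concave sequence.

We show that this does not extend to all arrangements, even approximately. Write $f_k$ for the number of $k$-faces of a $d$-dimensional zonotope. The ratio $f_{k-1}f_{k+1}/f_k^2$ is unbounded whenever $\lceil d/2\rceil+3\le k\le d-2$, and so already in dimension $10$. This range is best possible up to two values of $k$. For zonotopes of graphs, the largest ratio is $2^{\Theta(d)}$. Moreover, every finite pattern of successes and failures of log-concavity occurs at consecutive indices for some graph.

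The proofs turn a vector configuration with weights into a zonotope whose top face numbers record the minimum weight of a flat of each rank. Questions about faces then become questions about light flats in a graphic matroid. We do not settle the weaker question of unimodality.
\end{abstract}

\section{Introduction}

\subsection{Problem Motivation}

A zonotope is a Minkowski sum of line segments. Its faces correspond to the sign patterns that a linear functional can take on the segments, or equivalently, to the cells of a hyperplane arrangement. Counting faces is therefore a basic problem wherever sign patterns appear, from the enumeration of linear classifiers to the analysis of geometric algorithms.

Graphs supply a natural family of examples. Taking one segment for each edge gives a zonotope whose vertices are the acyclic orientations of the graph. A general face is obtained by contracting disjoint connected sets of vertices and orienting the remaining edges acyclically.

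Formulas of Zaslavsky \cite{zas} express the face numbers through the matroid of the segments. They do not make the shape of the sequence apparent, and this shape is our subject.

\subsection{Log-Concavity}

Let $Z$ be a $d$-dimensional zonotope with $f_k$ faces of dimension $k$, so that $f_d=1$. For $1\le k\le d-1$, put
\[
R_k(Z)=\frac{f_{k-1}\,f_{k+1}}{f_k^2}.
\]
The face numbers are \emph{log-concave} if every $R_k(Z)$ is at most $1$.

General convex polytopes do not have this property. Their face numbers need not even be unimodal \cite{bj}. There are reasons to expect better of zonotopes. Fukuda, Saito, Tamura and Tokuyama \cite{fstt} proved log-concavity for simple arrangements, that is, for hyperplanes in general position. The characteristic polynomials that enter Zaslavsky's formulas have log-concave coefficients for every matroid \cite{ahk}. To our knowledge, the general case has remained open.

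\begin{question}\label{q}
Are the face numbers of every zonotope, or equivalently of every central real hyperplane arrangement, log-concave?
\end{question}

\subsection{Our Results}

We answer Question \ref{q} in the negative, and we measure where and by how much log-concavity can fail.

One piece of context is useful. There are finitely many graphical zonotopes in each dimension, but infinitely many combinatorial types of general zonotopes. For general zonotopes we therefore fix $d$ and $k$ and ask whether $R_k$ is bounded. For graphs we ask how fast it can grow with $d$.

\begin{enumerate}
\item In Section \ref{sec:general}, we give explicit $10$-dimensional zonotopes with $6n+7$ generators and $R_8\sim 8n/441$. We then show that $R_k$ is unbounded in dimension $d$ whenever $\lceil d/2\rceil+3\le k\le d-2$. Known inequalities imply that it is bounded when $k\le\lceil d/2\rceil$ or $k=d-1$, so at most two indices in each dimension are undecided.

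\item In Section \ref{sec:graphs}, we give a counterexample coming from a planar chordal graph on $41$ vertices. We also show that the largest ratio over $d$-dimensional graphical zonotopes lies between $2^{d/6-O(\log d)}$ and $2^{d+O(\log d)}$.

\item In Section \ref{sec:patterns}, we show that any number of consecutive ratios can be made to tend to $0$ or to $\infty$, in any prescribed pattern. This can be done in a fixed dimension, and it can also be done with graphs.
\end{enumerate}

All of the examples come from one construction, developed in Section \ref{sec:flats}.

\subsection{Related Work}

The closest work is that of Larson \cite{lar}, who disproved Mason's conjecture that the numbers of flats of a matroid are log-concave. His example has rank $76$. It is a theta graph, formed by one edge and three long paths with the same endpoints. We borrow this shape for our smallest example, with paths of length two. Long paths are a costly way to affect the count, since each extra edge uses a dimension and the number of faces of fixed codimension grows only polynomially. We instead attach many coplanar generators at the price of a single dimension. This is what yields unbounded ratios in fixed dimension.

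Two other ingredients have precedents. Coplanar generators are projectively collinear, and it is classical that many points on two skew lines span far more lines than planes; see Lund \cite{lund} for a general treatment. The complete multipartite graphs of Section \ref{sec:patterns} adapt the use of graph joins by Alavi, Malde, Schwenk and Erd\H{o}s \cite{amse}, who showed that the numbers of independent sets of each size in a graph can be ordered arbitrarily.

On the positive side, Fukuda, Saito and Tamura \cite{fst} bound every face number of a zonotope from above in terms of the number of vertices. Hinman \cite{hin} gives lower bounds of the same kind for all polytopes. Our boundedness statement for $k\le\lceil d/2\rceil$ is a direct combination of these two results.

\section{The Arrangement Model}\label{sec:model}

A \emph{configuration} of rank $d$ is a finite set $V$ of nonzero vectors spanning $\R^d$. Its zonotope is $Z(V)=\sum_{v\in V}[0,v]$. Face numbers do not change under linear isomorphisms. We write $f_k(V)$ and $R_k(V)$ for the quantities attached to $Z(V)$.

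A connected simple graph $H$ on $d+1$ vertices gives a configuration of rank $d$, with one vector $e_a-e_b$ for each edge $ab$. We denote this configuration by $H$ as well, and call its zonotope \emph{graphical}.

\subsection{Definitions and Basic Properties}

\begin{definition}[Flats and Cells]
A \emph{flat} of $V$ is the intersection of $V$ with a linear subspace. Its rank is the dimension of its span.

A \emph{cell} of $V$ is a maximal nonempty set of points $y\in\R^d$ on which the sign of $\langle v,y\rangle$ is constant for each $v\in V$. The zero set of a cell $C$ is the flat $F(C)=\{v\in V:\langle v,y\rangle=0\text{ on }C\}$.
\end{definition}

We use the following standard facts \cite[Lecture 7]{zie}. A cell $C$ is a relatively open convex cone of dimension $d-\operatorname{rank}F(C)$. Every flat is the zero set of some cell. The cells of dimension $j$ are in bijection with the faces of $Z(V)$ of dimension $d-j$, and the face belonging to $C$ is a translate of $Z(F(C))$.

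In a graph, a set $F$ of edges is a flat if it contains every edge whose ends are joined by a path in $F$. In particular, a flat containing two edges of a triangle contains the third.

Since we work with faces of small codimension, it is convenient to count cells.

\begin{definition}[Cell Polynomial]
Let $g_j(V)=f_{d-j}(V)$ be the number of cells of dimension $j$. The \emph{cell polynomial} of $V$ is $G_V(z)=\sum_j g_j(V)z^j$.
\end{definition}

Two known inequalities will be needed. The first is a slightly weakened form of the bound in \cite{fst}, and a short proof appears in the appendix.

\begin{theorem}[Fukuda, Saito and Tamura]\label{thm:fst}
Every $d$-dimensional zonotope satisfies $f_k\le\binom dk f_0$ for $0\le k\le d$.
\end{theorem}

\begin{theorem}[Hinman \cite{hin}]\label{thm:hin}
Every convex $d$-polytope satisfies, for $0\le k\le d-1$,
\[
f_k\ge\frac12\left[\binom{\lceil d/2\rceil}{k}+\binom{\lfloor d/2\rfloor}{k}\right]f_0 .
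\]
\end{theorem}

\section{From Weighted Flats to Face Numbers}\label{sec:flats}

Throughout this section, $V$ is a \emph{base} configuration of rank $\rho$. We enlarge it so that each cell of $V$ lifts to many cells, with fewer lifts when a designated vector vanishes on the cell. The count is then dominated by the cells that avoid such losses best.

\begin{definition}[Pencils]
Let $v_1,\dots,v_s\in V$, with repetition allowed, and let $n_1,\dots,n_s$ be positive integers. Let $u_1,\dots,u_s$ be the last $s$ coordinate vectors of $\R^{\rho+s}$. Attaching a \emph{pencil of size $n_i$} to each $v_i$ produces the configuration
\[
V'=V\cup\{u_i+jv_i:1\le i\le s,\ 0\le j<n_i\},
\]
which has rank $\rho+s$.
\end{definition}

Pencils of size $2$ preserve the class of graphs. If a new vertex $c$ is joined to both ends of an edge $ab$, the two new vectors are $u=e_c-e_a$ and $u+(e_a-e_b)$, and $u$ lies outside the old span. We call this \emph{attaching a triangle} to $ab$.

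\begin{theorem}\label{thm:pencil}
With the sum taken over the cells $C$ of $V$,
\[
G_{V'}(z)=\sum_C z^{\dim C}\prod_{i:\,v_i\in F(C)}(1+2z)\prod_{i:\,v_i\notin F(C)}\bigl(n_i+(n_i+1)z\bigr).
\]
\end{theorem}

\begin{proof}
Write a point of $\R^{\rho+s}$ as $(y,t_1,\dots,t_s)$. Its signs on $V$ specify the cell $C$ containing $y$. Its signs on the $i$th pencil specify the position of $t_i$ relative to the numbers $-j\langle v_i,y\rangle$, for $0\le j<n_i$.

If $v_i\in F(C)$, these numbers all equal $0$, and the possible positions are one point and two open intervals. Otherwise the numbers are distinct, and their order depends only on $C$. The possible positions are then $n_i$ points and $n_i+1$ open intervals.

The coordinates $t_i$ can be chosen independently. Hence the cells of $V'$ correspond bijectively to choices of $C$ together with one position for each pencil. Such a cell projects onto $C$, and each fiber is a product of points and open intervals. Its dimension is $\dim C$ plus the number of intervals chosen.
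\end{proof}

For cells of low dimension, the constant terms of these factors determine the count up to a controlled error.

\begin{lemma}\label{lem:max}
Let $c$ be the number of cells of $V$. For $0\le j\le\rho$, let $N_j$ be the maximum of $\prod_{i:\,v_i\notin F}n_i$ over the flats $F$ of $V$ of rank $\rho-j$. Then
\[
N_j\le g_j(V')\le c\,(1+2s)^j\,N_j .
\]
\end{lemma}

\begin{proof}
Choose a flat attaining $N_j$ and a cell with that zero set. The cell has dimension $j$, and its term in Theorem \ref{thm:pencil} contributes $N_j$ to the coefficient of $z^j$.

For the upper bound, only cells $C$ with $\dim C\le j$ contribute. The flat $F(C)$ then contains a flat of rank exactly $\rho-j$, so $\prod_{i:\,v_i\notin F(C)}n_i\le N_j$. Since $n_i+1\le 2n_i$, the term of $C$ is coefficientwise at most $N_jz^{\dim C}(1+2z)^s$. Finally, $\binom s\ell 2^\ell\le(1+2s)^j$ for $0\le\ell\le j$.
\end{proof}

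Taking the pencil sizes to be powers of one parameter turns this maximum into a minimum weight problem.

\begin{definition}[Weight Profile]
Let $w:V\to\mathbb Z_{\ge0}$, and write $w(F)=\sum_{v\in F}w(v)$. The \emph{profile} of $(V,w)$ is
\[
p(r)=\min\{w(F):F\text{ is a flat of rank }r\},\qquad 0\le r\le\rho .
\]
For $1\le r\le\rho-1$, its \emph{defect} at $r$ is $\Delta(r)=2p(r)-p(r-1)-p(r+1)$.
\end{definition}

\begin{theorem}\label{thm:transfer}
Fix $(V,w)$ and $1\le r\le\rho-1$.
\begin{enumerate}
\item Form $V_n$ by attaching one pencil of size $n^{w(v)}$ to each $v$ with $w(v)>0$. Let $s$ be the number of such $v$. Then $V_n$ has rank $\rho+s$, and as $n\to\infty$,
\[
R_{s+r}(V_n)=\Theta\bigl(n^{\Delta(r)}\bigr).
\]
\item Suppose that $V$ is a graph. Form the graph $H_m$ by attaching $m\,w(e)$ triangles to each edge $e$, and let $s=m\,w(V)$. Then $H_m$ has rank $\rho+s$, and as $m\to\infty$,
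\[
R_{s+r}(H_m)=2^{m\Delta(r)+O(\log m)}.
\]
\end{enumerate}
The implied constants depend only on $(V,w)$.
\end{theorem}

\begin{proof}
In both cases $f_{s+\ell}=g_{\rho-\ell}$ for $0\le\ell\le\rho$. In the first case, $N_{\rho-\ell}=n^{w(V)-p(\ell)}$, and the error factor in Lemma \ref{lem:max} does not depend on $n$. In the second case, $N_{\rho-\ell}=2^{m(w(V)-p(\ell))}$, and the error factor is polynomial in $m$. Substitute $\ell=r-1,r,r+1$ into the definition of $R_{s+r}$.
\end{proof}

It now suffices to find a profile that is not convex. If the minimum were over independent sets, the greedy algorithm would make every profile convex. A flat, however, must also pay for the vectors in its closure.

\section{Counterexamples to Log-Concavity}

Let $B$ be the graph with vertices $a,b,x_1,x_2,x_3$ and edges $ab$, $ax_i$ and $bx_i$ for $i=1,2,3$. It has rank $4$. We call $ab$ the \emph{spine}, and each pair $\{ax_i,bx_i\}$ a \emph{page}. Give the spine weight $0$ and the other six edges weight $1$.

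\begin{lemma}\label{lem:book}
The profile of $B$ is $(p(0),\dots,p(4))=(0,0,2,3,6)$. In particular, $\Delta(2)=1$.
\end{lemma}

\begin{proof}
A flat containing the spine contains both edges of each page or neither. If its rank is $r$, it contains $r-1$ pages and has weight $2(r-1)$. Such flats exist for $1\le r\le4$.

A flat avoiding the spine has rank $r\le3$ and weight at least $r$. The flat $\{ax_1,\dots,ax_r\}$ attains this weight. Taking the smaller option at each rank gives the profile.
\end{proof}

The lightest flat of rank $1$ is the spine, but the lightest flats of rank $3$ avoid it. This switch is the source of the defect.

\subsection{General Zonotopes}\label{sec:general}

We begin with the smallest case, for which the face numbers can be written down exactly.

\begin{theorem}\label{thm:ten}
Let $B_n$ be obtained by attaching a pencil of size $n$ to each of the six page edges of $B$. Then $Z(B_n)$ has dimension $10$ and $6n+7$ generators, and
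\begin{align*}
f_9&=16n^3+6n^2+12,\\
f_8&=84n^4+144n^3+108n^2+12n+60,\\
f_7&=8n^6+108n^5+672n^4+864n^3+630n^2+156n+166 .
\end{align*}
Consequently, $R_8(B_n)\sim 8n/441$.
\end{theorem}

The order of growth of $R_8$ already follows from Theorem \ref{thm:transfer} and Lemma \ref{lem:book}. The exact computation is in the appendix. At $n=50$ it gives
\[
f_7=163{,}059{,}582{,}966,\qquad f_8=543{,}270{,}660,\qquad f_9=2{,}015{,}012 .
\]
Thus $f_7f_9>3.2\cdot10^{17}>f_8^2$, which answers Question \ref{q}.

By taking products with segments and with large polygons, we can move the failure to almost any index past the middle.

\begin{theorem}\label{thm:range}
Fix $d$ and $1\le k\le d-1$.
\begin{enumerate}
\item If $\lceil d/2\rceil+3\le k\le d-2$, then $R_k$ is unbounded over $d$-dimensional zonotopes.
\item If $k\le\lceil d/2\rceil$, then $R_k\le4\binom d{k-1}\binom d{k+1}$ for every $d$-dimensional zonotope.
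\item If $k=d-1$, then $R_k<1$ for every $d$-dimensional zonotope.
\end{enumerate}
\end{theorem}

\begin{proof}
For part 1, put $t=d-k-2$ and $h=2k-d-6$. Both are nonnegative. Let $V$ consist of $B$ together with $h+t$ new coordinate vectors. Give $h$ of the new vectors weight $0$ and the other $t$ weight $3$. A flat of $V$ is the union of a flat of $B$ with an arbitrary set of new vectors.

Write $p_B$ for the profile of $B$. We claim that $p(h+i)=p_B(i)$ for $i=1,2,3$. Adding the $h$ new vectors of weight $0$ to a lightest rank-$i$ flat of $B$ shows that $p(h+i)\le p_B(i)$. Conversely, take any flat of rank $h+i$. If it contains a vector of weight $3$, its weight is at least $3\ge p_B(i)$. Otherwise it meets $B$ in rank at least $i$, and again has weight at least $p_B(i)$.

Hence $\Delta(h+2)=1$. In Theorem \ref{thm:transfer} we have $\rho=4+h+t$ and $s=6+t$. So $V_n$ has rank $10+h+2t=d$, the relevant index is $s+h+2=k$, and $R_k(V_n)=\Theta(n)$.

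For part 2, Theorem \ref{thm:hin} gives $f_k\ge f_0/2$. Theorem \ref{thm:fst} bounds $f_{k-1}$ and $f_{k+1}$.

For part 3, every face of dimension $d-2$ is the intersection of two facets, so $f_{d-2}f_d\le\binom{f_{d-1}}2$.
\end{proof}

\subsection{Graphical Zonotopes}\label{sec:graphs}

A graph has no large pencils. However, $m$ triangles on one edge have roughly the effect of a pencil of size $2^m$.

\begin{theorem}\label{thm:forty}
There is a planar chordal graph on $41$ vertices whose zonotope has
\[
f_{37}=758{,}416{,}838{,}432,\qquad f_{38}=1{,}675{,}151{,}832,\qquad f_{39}=4{,}218{,}952 .
\]
In particular, $f_{37}f_{39}>3\cdot10^{18}>f_{38}^2$.
\end{theorem}

The graph is $B$ with six triangles attached to each page edge. It is planar and chordal because it is built from a single edge by repeatedly attaching triangles. The computation is in the appendix. With more triangles, the ratio grows as fast as it can for a graph, up to the base of the exponential.

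\begin{theorem}
Let $R^*(d)$ be the maximum of $R_k(Z)$ over all $k$ and all $d$-dimensional graphical zonotopes $Z$. Then
\[
2^{d/6-O(\log d)}\le R^*(d)\le d(d+1)2^{d-1}.
\]
The lower bound is attained by planar chordal graphs.
\end{theorem}

\begin{proof}
For the lower bound, write $d=4+h+6m$ with $0\le h\le5$, and add $h$ pendant edges of weight $0$ to $B$. As in the proof of Theorem \ref{thm:range}, this base has $\Delta(h+2)=1$. Theorem \ref{thm:transfer} gives a planar chordal graph of rank $d$ with $R_{d-2}=2^{m+O(\log m)}$.

For the upper bound, fix $k$. A $k$-face is the zonotope of a graphic matroid of rank $k$. This matroid is representable over the field with two elements, so it has fewer than $2^k$ flats of rank $k-1$. Each such flat gives two facets of the face. Every $(k-1)$-face lies in a $k$-face, so $f_{k-1}\le2^{k+1}f_k$.

Next, a $(k+1)$-face containing a given $k$-face is determined by the direction of one additional edge of the graph. There are at most $\binom{d+1}2$ edges, and every $(k+1)$-face contains a $k$-face. So $f_{k+1}\le\binom{d+1}2f_k$. Multiplying the two bounds gives $R_k\le d(d+1)2^k$.
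\end{proof}

\section{Prescribed Patterns}\label{sec:patterns}

So far, we have forced a failure at one index. One might hope that failures are at least isolated, or that a failure at one index forces success nearby. No such local rule exists. To see this, we build a graph whose lightest flats move to a different part of the graph at every rank.

\begin{lemma}\label{lem:pattern}
For any integers $\delta_1,\dots,\delta_N$, there are a connected weighted graph and an integer $D>0$ such that $\Delta(i+1)=D\delta_i$ for $1\le i\le N$.
\end{lemma}

\begin{proof}
Let $M=N+2$ and $D=M!$. Define integers $q_1,\dots,q_M$ by $q_1=q_2=0$ and
\[
q_{i+2}=2q_{i+1}-q_i-\delta_i\qquad(1\le i\le N).
\]
For a positive integer $L$, put
\[
w_r=\frac{D\,\bigl(q_r+L(r-1)\bigr)}{r}\qquad(1\le r\le M).
\]
These are integers. Since $(r-1)/r$ is strictly increasing, we can choose $L$ so that $0=w_1<w_2<\dots<w_M$.

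Take disjoint vertex sets $X_1,\dots,X_M$ with $|X_r|=r$, and one further vertex $o$. Join $o$ to each vertex of $X_r$ by a \emph{spoke} of weight $w_r$. Join every two vertices in different sets $X_r$ by a \emph{cross edge} of weight $Mw_M$. The rank of this graph is $M(M+1)/2\ge M$.

Two spokes to different sets form a triangle with a cross edge. Hence a flat without cross edges consists of spokes to a single set $X_\ell$. Conversely, any set of spokes to $X_\ell$ is a flat, and its rank equals its size.

Fix $1\le r\le M$. A flat of rank $r$ without cross edges has weight $rw_\ell$ for some $\ell\ge r$, and $\ell=r$ is possible. A flat with a cross edge has weight at least $Mw_M\ge rw_r$. Therefore
\[
p(r)=rw_r=Dq_r+DL(r-1).
\]
The affine term does not affect the defect, so $\Delta(i+1)=D(2q_{i+1}-q_i-q_{i+2})=D\delta_i$.
\end{proof}

\begin{theorem}
Let $N\ge1$ and $S\subseteq\{1,\dots,N\}$. There are $d$ and $k$ such that, for every $K>1$, some $d$-dimensional zonotope satisfies
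\[
R_{k+i}>K\quad(i\in S),\qquad R_{k+i}<1/K\quad(i\in\{1,\dots,N\}\setminus S).
\]
If $d$ and $k$ are allowed to depend on $K$, the zonotope can be taken to be graphical.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:pattern} with $\delta_i=1$ for $i\in S$ and $\delta_i=-1$ otherwise. In either part of Theorem \ref{thm:transfer}, take $k=s+1$. Part 1 gives $R_{k+i}(V_n)=\Theta(n^{D\delta_i})$ in a fixed dimension. Part 2 gives $R_{k+i}(H_m)=2^{mD\delta_i+O(\log m)}$. Now take $n$ or $m$ large.
\end{proof}

\section{Future Work, and a Note on Unimodality}

Log-concavity implies unimodality, and we have not decided whether the face numbers of every zonotope are unimodal. Theorem \ref{thm:transfer} cannot produce a second peak by itself. Every profile is nondecreasing, so the orders of magnitude that we control are nonincreasing in $k$. A counterexample would have to come from the factors that Lemma \ref{lem:max} discards.

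Theorem \ref{thm:range} also leaves open whether $R_k$ is bounded at $k=\lceil d/2\rceil+1$ and $k=\lceil d/2\rceil+2$, when these indices are at most $d-2$. The least dimension with an unbounded ratio is therefore between $6$ and $10$. We also do not know whether the constant in part 2 of that theorem can be replaced by $1$.

\section{Conclusion}

The face numbers of zonotopes, and hence of real hyperplane arrangements and oriented matroids, need not be log-concave. In the lower half of the sequence, the failure is bounded in terms of the dimension. From just past the middle up to codimension two, it can be arbitrarily large. Graphs already show exponentially large failures, in every finite pattern. In each case the cause is that the minimum weight of a flat need not be a convex function of its rank.

\appendix

\section{Section 2 Omitted Proofs}

\subsection{Proof of Theorem \ref{thm:fst}}

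\begin{proof}
We show that $g_j\le\binom djg_d$, by induction on the rank $d$ and then on the number of vectors. The cases $d\le1$ are immediate. For a basis, $g_j=\binom dj2^j$, and the claim holds.

Now add a vector $v$ to a spanning configuration. We may assume that $v^\perp$ is a new hyperplane. Let $g''_j$ count the cells of the arrangement induced on $v^\perp$, which has rank $d-1$. An old cell of dimension $j$ is either unchanged, or is split into two cells of dimension $j$ and one cell of dimension $j-1$ lying in $v^\perp$. So $g_d$ increases by exactly $g''_{d-1}$, while $g_j$ increases by at most
\[
g''_{j-1}+g''_j\le\left[\binom{d-1}{j-1}+\binom{d-1}{j}\right]g''_{d-1}=\binom djg''_{d-1}. \qedhere
\]
\end{proof}

\section{Section 4 Omitted Proofs}

Suppose that the same pencils are attached to each page edge of $B$. In Theorem \ref{thm:pencil}, let $\alpha(z)$ be the factor contributed by such an edge when it lies in $F(C)$, and let $\beta(z)$ be the factor when it does not.

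Describe a cell of $B$ by real values $y$ on the vertices, normalized so that $y_a=0$. If $y_b=0$, then each $y_{x_i}$ equals $0$ or lies in one of two open intervals. If $y_b$ is positive or negative, then each $y_{x_i}$ equals $y_a$, equals $y_b$, or lies in one of three open intervals. The cell polynomial of the enlarged configuration is therefore
\[
G=P^3+2zQ^3,\qquad P=\alpha^2+2z\beta^2,\qquad Q=2\alpha\beta+3z\beta^2 .
\]
Write $P_j$ and $Q_j$ for the coefficients of $z^j$. Since $P_0=1$,
\begin{equation}\label{eq:coef}
\begin{aligned}
g_1&=3P_1+2Q_0^3,\\
g_2&=3P_2+3P_1^2+6Q_0^2Q_1,\\
g_3&=3P_3+6P_1P_2+P_1^3+6Q_0^2Q_2+6Q_0Q_1^2 .
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thm:ten}}

\begin{proof}
The rank is $4+6=10$. Here $\alpha=1+2z$ and $\beta=n+(n+1)z$, so
\begin{align*}
P&=1+(2n^2+4)z+(4n^2+4n+4)z^2+2(n+1)^2z^3,\\
Q&=2n+(3n^2+6n+2)z+(6n^2+10n+4)z^2+3(n+1)^2z^3 .
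\end{align*}
Substituting into \eqref{eq:coef} gives the stated values of $f_9=g_1$, $f_8=g_2$ and $f_7=g_3$. The leading terms give $R_8\sim(16\cdot8/84^2)\,n=8n/441$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forty}}

\begin{proof}
The graph has $5+36=41$ vertices, so its rank is $40$. Here $\alpha=(1+2z)^6$ and $\beta=(2+3z)^6$, so
\begin{align*}
P&=1+8216z+147720z^2+1218272z^3+\cdots,\\
Q&=128+14976z+247008z^2+\cdots .
\end{align*}
Substituting into \eqref{eq:coef} gives the stated values of $f_{39}=g_1$, $f_{38}=g_2$ and $f_{37}=g_3$.
\end{proof}

\end{document}
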